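\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{\texorpdfstring{$N_\infty$}{N-infinity}-operads and minimal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balchin, Barnes and Roitzheim proved that the homotopy classes of $N_\infty$-operads for $C_{p^n}$ form a poset isomorphic to the $(n+1)$-associahedron with its Tamari order. We give a short proof of this theorem directly from the axioms of a transfer system. The key observation is that a binary tree which is minimal subject to containing a given transfer system contains nothing else. This yields surjectivity and reflection of the order at the same time.
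\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. A coherently commutative multiplication on a $G$-space or $G$-spectrum may come with norm maps between some pairs of subgroups and not others. Blumberg and Hill~\cite{BH} introduced $N_\infty$-operads to keep track of these possibilities. Up to homotopy, such an operad is determined by its set of norm maps, and the sets which occur are the \emph{transfer systems}. We recall this classification in Section~\ref{sec:operads}.

For $G=C_{p^n}$, Balchin, Barnes and Roitzheim~\cite[Theorem 25]{BBR} identified the poset of transfer systems with the poset of binary trees with $n+2$ leaves under rotation. They first obtain a bijection by decomposing each transfer system into two smaller ones. They then show that it reflects the order by an induction with three cases, according to where an added norm map begins.

Other proofs are now available. Luo and Rognerud~\cite[Theorem 10.2]{LR} match trees with weak factorisation systems, which correspond to transfer systems by Franchere, Ormsby, Osorno, Qin and Waugh~\cite{FOOQW}. Their approach regards trees as posets, as in Ch\^atel, Pilaud and Pons~\cite{CPP}. Bach, Cho, Lu and Todorovic~\cite{BCLT} recover the theorem from the fact that the ornamentation lattice of a path is a Tamari lattice.

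The most economical route that we know is older than the theorem itself. Transfer systems on a chain appear under another name in work of Santocanale and Wehrung~\cite[Definition 5.1 and Proposition 5.2]{SW}, who translate them into bracket vectors. A theorem of Huang and Tamari~\cite{HT} then identifies the componentwise order on these vectors with the rotation order on trees. Written out in full, this route still has two separate tasks: one constructs a tree from each vector, and one finds a rotation which brings two comparable vectors closer together. See Ceballos, Padrol and Sarmiento~\cite[\S4]{CPS} for a modern and more general treatment.

In Section~\ref{sec:cyclic} we replace both tasks by a single argument. Each tree carries a set of norm maps. Given a transfer system $X$, take a tree which is minimal among those carrying all of $X$. No rotation can be undone without losing an element of $X$, so by restriction $X$ contains the norm map from each vertex to its right child. These norm maps generate all the others carried by the tree, and so the tree carries exactly $X$.

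We therefore never have to construct an inverse map, decompose an arbitrary transfer system or decide which rotation to perform. No result about the Tamari order is assumed. The encoding of trees is classical, and our contribution is only this way of proving the theorem; see Remarks~\ref{rem:encoding} and~\ref{rem:joins} for the origins of the ingredients.

\section{A short review of \texorpdfstring{$N_\infty$}{N-infinity}-operads}\label{sec:operads}

This section serves to state the problem in combinatorial terms.

\begin{defn}
An \emph{$N_\infty$-operad} for $G$ is a symmetric operad $\mathcal O$ in $G$-spaces such that, for every $m\geqslant 0$, the group $\Sigma_m$ acts freely on $\mathcal O_m$, the space $\mathcal O_m^\Gamma$ is empty or contractible for each $\Gamma\leqslant G\times\Sigma_m$, and $\mathcal O_m^G$ is non-empty. A map of such operads is a \emph{weak equivalence} if it induces weak homotopy equivalences on all of these fixed point spaces.

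For subgroups $K<H\leqslant G$ with $[H:K]=m$, we say that $\mathcal O$ \emph{admits the norm map} $N_K^H$ if $\mathcal O_m^\Gamma\neq\emptyset$, where $\Gamma$ is the graph of a homomorphism $H\to\Sigma_m$ describing the action on $H/K$.
\end{defn}

We omit identity norm maps throughout.

\begin{defn}
A \emph{transfer system} for $G$ is a set $X$ of symbols $N_K^H$, with $K<H\leqslant G$, which is closed under conjugation and obeys two rules.
\begin{itemize}[align=left]
\item[(Restriction)] Whenever $N_K^H\in X$ and $M\leqslant H$ is not contained in $K$, we have $N_{K\cap M}^M\in X$.
\item[(Composition)] Whenever $N_L^K,N_K^H\in X$, we have $N_L^H\in X$.
\end{itemize}
\end{defn}

The following classification combines work of Blumberg and Hill~\cite{BH}, Bonventre and Pereira~\cite{BP}, Guti\'errez and White~\cite{GW} and Rubin~\cite{Rubin1}. Its formulation by transfer systems is due independently to Rubin~\cite{Rubin2} and to Balchin, Barnes and Roitzheim.

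\begin{prop}[{see \cite[Theorem 3.6]{FOOQW}}]
Sending an operad to the set of norm maps that it admits induces an equivalence from the homotopy category of $N_\infty$-operads for $G$ to the poset of transfer systems for $G$ under inclusion.
\end{prop}

As in~\cite{BBR}, we use this to identify the poset $N_\infty(G)$ of homotopy classes of $N_\infty$-operads with the poset of transfer systems.

\section{The group \texorpdfstring{$C_{p^n}$}{Cpn}}\label{sec:cyclic}

Fix a prime $p$ and an integer $n\geqslant0$. For $0\leqslant i<j\leqslant n$, write $N_i^j$ for the norm map from $C_{p^i}$ to $C_{p^j}$, and call $j$ its \emph{target}. Conjugation is trivial and the subgroups form a chain. A set $X$ of norm maps is therefore a transfer system exactly when the following hold for all $i<j<k$.
\begin{itemize}[align=left]
\item[(Restriction)] $N_i^k\in X$ implies $N_i^j\in X$.
\item[(Composition)] $N_i^j,N_j^k\in X$ implies $N_i^k\in X$.
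\end{itemize}

\subsection{A reminder on binary trees}

A \emph{tree} is either a single leaf $\bullet$, or an ordered pair $A*B$ of trees joined at a new vertex, its \emph{root}. Leaves do not count as vertices. A tree with $n+2$ leaves is thus a full bracketing of the word
\[
\bullet *_0 \bullet *_1 \cdots *_n \bullet,
\]
and its vertices are the signs, numbered $0,\dots,n$ from left to right. Each vertex $i$ is the root of a subtree $A*_iB$. We call $A$ and $B$ the \emph{left} and \emph{right subtrees} of $i$. If $B$ is not a leaf, then its root is the \emph{right child} of $i$.

A (clockwise) \emph{rotation} replaces one subtree according to the rule
\begin{equation}\label{eq:rotation}
(A*_iB)*_kC\ \longmapsto\ A*_i(B*_kC),
\end{equation}
see Figure~\ref{fig:rotation}. Only brackets move, so every vertex keeps its number. We write $S\leqslant T$ if $T$ is obtained from $S$ by a finite, possibly empty, sequence of rotations. With this order, the trees with $n+2$ leaves form the \emph{$(n+1)$-associahedron} or \emph{Tamari lattice} $\mathcal A_{n+1}$.

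\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7, v/.style={circle,draw,inner sep=0pt,minimum size=5mm}]
\node[v] (k) at (0,0) {$k$};
\node[v] (i) at (-1,1) {$i$};
\node (A) at (-2,2) {$A$};
\node (B) at (0,2) {$B$};
\node (C) at (2,2) {$C$};
\draw (0,-0.9)--(k) (k)--(i) (k)--(C) (i)--(A) (i)--(B);
\node at (3.75,0.7) {$\longmapsto$};
\begin{scope}[xshift=7.5cm]
\node[v] (i2) at (0,0) {$i$};
\node[v] (k2) at (1,1) {$k$};
\node (A2) at (-2,2) {$A$};
\node (B2) at (0,2) {$B$};
\node (C2) at (2,2) {$C$};
\draw (0,-0.9)--(i2) (i2)--(A2) (k2)--(B2) (k2)--(C2);
\draw[very thick] (i2)--(k2);
\end{scope}
\end{tikzpicture}
\caption{A rotation. It can be undone at any vertex $i$ which has a right child $k$.}\label{fig:rotation}
\end{figure}

\subsection{The norm maps of a tree}

\begin{defn}
For a vertex $i$ of a tree $T$, let $R(i)$ be the set of vertices in the right subtree of $i$. We set
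\[
\Phi(T)=\{N_i^j \mid j\in R(i)\}.
\]
The \emph{edge norms} of $T$ are the norm maps $N_i^k$ for which $k$ is the right child of $i$.
\end{defn}

\begin{example}
For $n=2$ we obtain the following table.
\[
\begin{array}{c|c|c}
T & \text{edge norms} & \Phi(T)\\ \hline
\rule{0pt}{2.6ex}
(({\bullet} *_0 {\bullet}) *_1 {\bullet}) *_2 {\bullet} & \text{none} & \emptyset\\[2pt]
({\bullet} *_0 ({\bullet} *_1 {\bullet})) *_2 {\bullet} & N_0^1 & \{N_0^1\}\\[2pt]
{\bullet} *_0 (({\bullet} *_1 {\bullet}) *_2 {\bullet}) & N_0^2 & \{N_0^1,N_0^2\}\\[2pt]
({\bullet} *_0 {\bullet}) *_1 ({\bullet} *_2 {\bullet}) & N_1^2 & \{N_1^2\}\\[2pt]
{\bullet} *_0 ({\bullet} *_1 ({\bullet} *_2 {\bullet})) & N_0^1,\ N_1^2 & \{N_0^1,N_0^2,N_1^2\}
\end{array}
\]
\end{example}

\begin{remark}\label{rem:encoding}
The set $\Phi(T)$ records the same data as the bracket vector of Huang and Tamari~\cite{HT} and the final forest of Ch\^atel and Pons~\cite{CP}. The next three lemmas are elementary properties of this encoding, for which we claim no novelty.
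\end{remark}

\begin{lemma}\label{lem:edges}
The set $\Phi(T)$ is the smallest transfer system containing the edge norms of $T$.
\end{lemma}

\begin{proof}
Each non-empty $R(i)$ is an interval $\{i+1,\dots,m\}$, and $j\in R(i)$ implies $R(j)\subseteq R(i)$. These two facts are the restriction and composition rules for $\Phi(T)$, which contains the edge norms by definition.

The last vertex $m$ of $R(i)$ is reached from $i$ by passing to right children for as long as possible. A transfer system containing the edge norms therefore contains $N_i^m$ by composition, and then $N_i^j$ for every $j\in R(i)$ by restriction.
\end{proof}

\begin{lemma}\label{lem:injective}
The set $\Phi(T)$ determines the tree $T\in\mathcal A_{n+1}$.
\end{lemma}

\begin{proof}
The root $k$ lies in no $R(i)$, while every larger vertex lies in $R(k)$. Hence $k$ is the largest vertex which is not the target of an element of $\Phi(T)$. The norm maps of its left and right subtrees are the elements of $\Phi(T)$ with both indices less than $k$ and both greater than $k$, respectively. These determine the two subtrees by induction on the number of vertices.
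\end{proof}

\begin{lemma}\label{lem:rotation}
If $S$ is obtained from $S'$ by the rotation~\eqref{eq:rotation}, then
\[
\Phi(S)=\Phi(S')\sqcup\{N_i^j \mid j=k \text{ or $j$ is a vertex of $C$}\}.
\]
In particular $\Phi(S')\subsetneq\Phi(S)$, and each added norm map has the form $N_i^j$ with $j\geqslant k$.
\end{lemma}

\begin{proof}
The right subtree of $i$ changes from $B$ to $B*_kC$. The right subtrees of $k$ and of the vertices in $A$, $B$ and $C$ do not change. The right subtree of any other vertex contains all or none of the rotated subtree, and so keeps its set of vertices.
\end{proof}

\subsection{The isomorphism with the associahedron}

The following proposition is the heart of the proof.

\begin{prop}\label{prop:minimal}
Let $T\in\mathcal A_{n+1}$ and let $X\subseteq\Phi(T)$ be a transfer system. Then $X=\Phi(S)$ for some $S\leqslant T$.
\end{prop}

\begin{proof}
Among the trees $S\leqslant T$ with $X\subseteq\Phi(S)$, of which $T$ is one, choose $S$ with $|\Phi(S)|$ minimal.

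Let $N_i^k$ be any edge norm of $S$. The subtree with root $i$ has the form $A*_i(B*_kC)$, so we may undo the rotation~\eqref{eq:rotation} to obtain a tree $S'\leqslant S$. By Lemma~\ref{lem:rotation} this tree has fewer norm maps, so minimality forces $X$ to contain an element of $\Phi(S)\setminus\Phi(S')$. That element is $N_i^j$ for some $j\geqslant k$, and hence $N_i^k\in X$ by restriction.

Thus $X$ contains every edge norm of $S$, and Lemma~\ref{lem:edges} gives $\Phi(S)\subseteq X$.
\end{proof}

We can now deduce the theorem of Balchin, Barnes and Roitzheim.

\begin{thm}\label{thm:main}
For every prime $p$ and every $n\geqslant0$, the map
\[
\Phi\colon\mathcal A_{n+1}=\{\text{rooted binary trees with $n+2$ leaves}\}\longrightarrow N_\infty(C_{p^n})
\]
is a bijection, and $S\leqslant T$ if and only if $\Phi(S)\subseteq\Phi(T)$.
\end{thm}

\begin{proof}
The map is well defined, injective and order-preserving by Lemmas~\ref{lem:edges}, \ref{lem:injective} and~\ref{lem:rotation}, respectively.

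For $T={\bullet}*_0({\bullet}*_1(\cdots({\bullet}*_n{\bullet})\cdots))$, the set $\Phi(T)$ consists of all norm maps. Proposition~\ref{prop:minimal}, applied to this tree, shows that $\Phi$ is surjective.

Finally, let $S$ and $T$ be any trees with $\Phi(S)\subseteq\Phi(T)$. Proposition~\ref{prop:minimal} gives $U\leqslant T$ with $\Phi(U)=\Phi(S)$. By injectivity, $S=U\leqslant T$.
\end{proof}

Since binary trees are counted by the Catalan numbers, we recover the enumeration in~\cite{BBR}.

\begin{cor}
Up to homotopy there are exactly $\mathsf{Cat}(n+1)=\frac1{n+2}\binom{2n+2}{n+1}$ different $N_\infty$-operads for $C_{p^n}$.
\end{cor}

\begin{remark}
If $T=A*_kB$, with $A$ and $B$ keeping their numbering from $T$, then
\[
\Phi(T)=\Phi(A)\sqcup\Phi(B)\sqcup\{N_k^j\mid k<j\leqslant n\}.
\]
The right-hand side is the operation $\odot$ of~\cite{BBR}. So $\Phi$ is the same correspondence as the one built recursively there, and the unique $\odot$-decomposition of a transfer system becomes a consequence of Theorem~\ref{thm:main}.
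\end{remark}

\begin{remark}\label{rem:joins}
The closest relative of Proposition~\ref{prop:minimal} that we know is the theory of canonical join representations, in which an element of a lattice is recovered from labels on its lower covers. See Reading~\cite{Reading} for the weak order and its quotients, which include the Tamari lattice, and Luo and Rognerud~\cite[Theorem 1.5 and the discussion after it]{LR} for transfer systems. The edge norms play the part of these labels. In those works the lattice is given and its covers are analysed. Here Lemmas~\ref{lem:edges} and~\ref{lem:rotation} are read off from a tree, so they are available before the two orders are known to agree.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCLT}
M.-C. Bach, H. Cho, X. Lu and L. Todorovic.
\newblock Chains of maximum length in ornamentation lattices.
\newblock arXiv:2611.39188, 2026.

\bibitem{BBR}
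S. Balchin, D. Barnes and C. Roitzheim.
\newblock $N_\infty$-operads and associahedra.
\newblock \emph{Pacific J. Math.}, 315:285--304, 2021.

\bibitem{BH}
A. J. Blumberg and M. A. Hill.
\newblock Operadic multiplications in equivariant spectra, norms, and transfers.
\newblock \emph{Adv. Math.}, 285:658--708, 2015.

\bibitem{BP}
P. Bonventre and L. A. Pereira.
\newblock Genuine equivariant operads.
\newblock \emph{Adv. Math.}, 381:107502, 2021.

\bibitem{CPS}
C. Ceballos, A. Padrol and C. Sarmiento.
\newblock The $\nu$-Tamari lattice via $\nu$-trees, $\nu$-bracket vectors, and subword complexes.
\newblock \emph{Electron. J. Combin.}, 27(1):P1.14, 2020.

\bibitem{CPP}
G. Ch\^atel, V. Pilaud and V. Pons.
\newblock The weak order on integer posets.
\newblock \emph{Algebr. Comb.}, 2:1--48, 2019.

\bibitem{CP}
G. Ch\^atel and V. Pons.
\newblock Counting smaller elements in the Tamari and $m$-Tamari lattices.
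\newblock \emph{J. Combin. Theory Ser. A}, 134:58--97, 2015.

\bibitem{FOOQW}
E. E. Franchere, K. Ormsby, A. M. Osorno, W. Qin and R. Waugh.
\newblock Self-duality of the lattice of transfer systems via weak factorization systems.
\newblock \emph{Homology Homotopy Appl.}, 24(2):115--134, 2022.

\bibitem{GW}
J. J. Guti\'errez and D. White.
\newblock Encoding equivariant commutativity via operads.
\newblock \emph{Algebr. Geom. Topol.}, 18:2919--2962, 2018.

\bibitem{HT}
S. Huang and D. Tamari.
\newblock Problems of associativity: a simple proof for the lattice property of systems ordered by a semi-associative law.
\newblock \emph{J. Combin. Theory Ser. A}, 13:7--13, 1972.

\bibitem{LR}
Y. Luo and B. Rognerud.
\newblock On the lattice of the weak factorization systems on a finite lattice.
\newblock arXiv:2410.06182, 2024.

\bibitem{Reading}
N. Reading.
\newblock Noncrossing arc diagrams and canonical join representations.
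\newblock \emph{SIAM J. Discrete Math.}, 29:736--750, 2015.

\bibitem{Rubin1}
J. Rubin.
\newblock Combinatorial $N_\infty$ operads.
\newblock \emph{Algebr. Geom. Topol.}, 21:3513--3568, 2021.

\bibitem{Rubin2}
J. Rubin.
\newblock Characterizations of equivariant Steiner and linear isometries operads.
\newblock arXiv:1903.08723, 2019.

\bibitem{SW}
L. Santocanale and F. Wehrung.
\newblock Sublattices of associahedra and permutohedra.
\newblock \emph{Adv. in Appl. Math.}, 51:419--445, 2013. arXiv:1103.3488.

\end{thebibliography}

\end{document}
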